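\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{observation}[theorem]{Observation}
\newcommand{\E}{\mathbb{E}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\R}{\mathcal{R}}
\newcommand{\Rsim}{\mathcal{R}^*_{\mathrm{sim}}}
\newcommand{\Rseq}{\mathcal{R}^*_{\mathrm{seq}}}
\newcommand{\OPT}{\mathrm{OPT}}
\newcommand{\T}{\mathbf{T}}
\newcommand{\Ent}{\mathsf{H}}
\newcommand{\MI}{\mathsf{I}}

\title{Posted Prices for All Social Goods}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
A social good benefits people who do not buy it, so every customer weighs its price against the chance to free ride. Eden, Ezra and Feldman modeled such goods by arbitrary monotone externality functions, and found good prices in three cases where only the number of owners matters. We treat the model in full. For every social good and all independent value distributions, sequential posted prices earn an $\Omega(\log\log n/\log^3 n)$ fraction of the revenue of the best mechanism that leaves agents free to free ride. The exponent $3$ is tight, already on undirected networks. For submodular externalities one non-adaptive price vector achieves this guarantee in every equilibrium, for simultaneous sales and for every arrival order. Its worst simultaneous equilibrium is also within a factor of essentially $4$ of the best equilibrium of the best prices, whereas for XOS externalities this gap can be polynomial. Finally, for submodular externalities we reduce the computation of prices to the complete-information problem, with polylogarithmic loss.
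\end{abstract}

\section{Introduction}

A household that buys a generator, a ladder or a fast internet connection also serves some of its neighbors. Which neighbors gain, and how much, depends on who the owners are. A ladder next door is useful, and ten ladders across town are not. The seller of such a good competes with her own customers, because each sale lowers what certain other people are willing to pay.

Eden, Ezra and Feldman~\cite{EEF} call these \emph{social goods} and propose the following model. The good is in unlimited supply, and $n$ agents have independent private values $v_1,\dots,v_n$. When $S$ is the set of owners, agent $i$ enjoys $v_i\,x_i(S)$. The \emph{externality function} $x_i$ is known and monotone, vanishes at $\emptyset$, and equals $1$ when $i\in S$. The seller posts prices, either to all agents at once (a \emph{simultaneous sale}) or to one agent after another (a \emph{sequential sale}). Sequential prices are \emph{adaptive} if they depend on who has bought so far.

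The positive results of~\cite{EEF} concern full, status-based and availability-based externalities. In all three a non-owner cares only about the number of owners, and the analysis compares the sale to an auction of identical private goods. Beyond these cases, \cite{EEF} shows that computing good prices on a network is as hard as finding large independent sets. This leaves three questions open. Are posted prices a good way to sell a general social good? Can the seller protect herself against bad equilibria? Is there any computational obstacle other than the combinatorial one, which is present even when values are known?

The first question needs a benchmark. A seller who may punish one agent's refusal by withholding the good from everyone has abolished free riding. For a public good and i.i.d.\ uniform values on $[0,1]$, she earns $\E[(\sum_i(2v_i-1))^+]=\Theta(\sqrt n)$, while posted prices earn at most $1$. We therefore compare with \emph{voluntary} mechanisms. These are the Bayesian incentive compatible mechanisms in which no agent would prefer to give up her copy and her bill while the others keep theirs. We write $\OPT$ for their optimal revenue, and $\Rsim$ and $\Rseq$ for the optimal revenue of simultaneous and adaptive sequential prices in the best equilibrium.

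\subsection{Our contribution}

Our results are summarized in Figure~\ref{fig}. They do not assume regular or identical distributions.

\paragraph{(a) General externalities.}\mbox{}

\smallskip\noindent\textbf{Theorem (informal):} For every social good and every arrival order, adaptive sequential prices give an $O(\log^3 n/\log\log n)$-approximation to $\OPT$.
\smallskip

An agent's willingness to pay is determined by what happens if she \emph{declines}. So the later sales must be compatible with the agents who were made an offer, and not only with those who accepted. This requirement is absent from prophet inequalities. We meet it by taking sparse random samples of an offline solution. After conditioning on $O(\log n)$ such samples, the presence of an agent in the next sample says little about the rest of that sample. The seller generates the next sample online, and a refusal then changes the future too little to make free riding attractive.

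\paragraph{(b) Submodular externalities.}\mbox{}

\smallskip\noindent\textbf{Theorem (informal):} Suppose every $x_i$ is submodular. Any equilibrium of any simultaneous sale can be converted into one price vector that earns $1/4$ of its revenue in every simultaneous equilibrium, and $1/6$ in every arrival order. Such prices give an $O(\log^3 n/\log\log n)$-approximation to $\OPT$. Given an $\alpha$-approximation for the complete-information problem, they can be computed in polynomial time with a further loss of $\alpha$.
\smallskip

Submodularity means that an additional owner helps less when there are already more owners. The class contains public goods, status-based externalities, concave availability, and all networks. It also contains the functions $\max_{j\in S}w_{ij}$ and $1-\prod_{j\in S}(1-w_{ij})$ mentioned in~\cite{EEF}. On a network, the complete-information problem is maximum independent set, so we obtain a converse to the hardness results of~\cite{EEF}. Submodularity cannot be weakened to XOS: there, every price vector may have an equilibrium that loses a polynomial factor.

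\paragraph{(c) Network-based externalities.}\mbox{}

\smallskip\noindent\textbf{Theorem (informal):} There are undirected networks on which both simultaneous and adaptive sequential prices lose a factor of $(\log n)^{3-o(1)}$ against a deterministic, dominant-strategy, voluntary mechanism.
\smallskip

Thus the exponent in (a) and (b) is exactly $3$. The optimal prophet inequality for arbitrary downward-closed constraints has ratio $\Theta(\log^2n/\log\log n)$~\cite{Zhang}. Free riding can therefore cost posted prices more than any such constraint on private goods.

\paragraph{Limitations.} The upper and lower bounds differ by a factor of $\log\log n$ for simultaneous sales and $(\log\log n)^2$ for sequential sales. The sequential lower bound is for one fixed arrival order. Result (a) is an existence theorem; by~\cite{EEF}, no polynomial-time version holds in general unless $\mathrm P=\mathrm{NP}$.

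\begin{figure}[ht]
\centering\small
\begin{tabular}{|l|l|l|l|l|}\hline
Externalities & Prices & Benchmark & Ratio & \\\hline
General & adaptive sequential & $\OPT$ & $O(\log^3n/\log\log n)$ & Thm.~\ref{thm:general}\\\hline
Submodular & simultaneous & $\Rsim$ & $4$ & Thm.~\ref{thm:robust}\\
 & non-adaptive sequential & $\Rsim$ & $6$ & Thm.~\ref{thm:robust}\\
 & both of these & $\OPT$ & $O(\log^3n/\log\log n)$ & Thm.~\ref{thm:submod}\\\hline
Network & simultaneous & $\OPT$ & $\Omega(\log^3n/(\log\log n)^2)$ & Thm.~\ref{thm:lower}\\
 & adaptive sequential & $\OPT$ & $\Omega(\log^3n/(\log\log n)^3)$ & Thm.~\ref{thm:lower}\\\hline
XOS & simultaneous & $\Rsim$ & $\Omega(n^{1/4}/\log n)$ & Thm.~\ref{thm:xos}\\\hline
\end{tabular}
\caption{Ratio of the benchmark to the revenue in the worst equilibrium. The two network lower bounds hold for the best equilibrium too.}\label{fig}
\end{figure}

\subsection{Related work}

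The closest work is~\cite{EEF} and its predecessor by Feldman, Kempe, Lucier and Paes Leme~\cite{FKLP}. For simultaneous sales, \cite{EEF} computes prices whose worst equilibrium is within $5.83$ of $\Rsim$ for public goods, and within $6.83$ for status-based externalities. For sequential sales it obtains ratios $4$, $6$ and $O(\log n)$ against $\Rseq$ in its three models. The network model comes from~\cite{FKLP}, which bounds revenue by the expected maximum weight of an independent set. Its guarantees beyond the complete graph concern a uniform price, and compare worst equilibria with worst equilibria.

Segal~\cite{Segal99,Segal03} studies contracting with externalities under complete information, including the power of threats and the cost of excluding bad equilibria. In a different line of work, ownership by others makes buying \emph{more} attractive~\cite{HMS,HIMM}.

For private goods under downward-closed constraints, Rubinstein~\cite{Rub} proved a polylogarithmic prophet inequality. Rubinstein and Singla~\cite{RS} determined its exponent, and Zhang~\cite{Zhang} its exact order. We follow~\cite{Rub} in reducing to one value scale and in paying $\log n$ for each element we condition on. We follow~\cite{RS} in stacking scales for the lower bound.

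Several other tools are borrowed. The ex-ante relaxation is Alaei's~\cite{Alaei}. Lemma~\ref{lem:pin} is a version of the pinning argument of Montanari~\cite{Mon} and of Raghavendra and Tan~\cite{RT}. Discounting prices to control all equilibria appears in~\cite{FKLP,EEF}, and Theorem~\ref{thm:robust} is similar in spirit to the doubling lemma for submodular contracts of D\"utting, Ezra, Feldman and Kesselheim~\cite{DEFK}. The procedure in Section~\ref{sec:containers} adapts the container algorithm of Kleitman and Winston~\cite{KW}; see also~\cite{AR}. Random subsets of orthogonality graphs, which underlie our lower bound, were used in Ramsey theory by Conlon and Ferber~\cite{CF}.

\subsection{Organization}

Section~\ref{sec:model} defines the sales and bounds the benchmark. Sections~\ref{sec:general} and~\ref{sec:submod} treat general and submodular externalities. Section~\ref{sec:lower} proves the lower bound, with one calculation deferred to Appendix~\ref{app:moment}. The XOS example is in Appendix~\ref{app:xos}.

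\section{Models and preliminaries}\label{sec:model}

Values are independent and non-negative, and $D_i(t)=\Pr[v_i\ge t]$. We assume that $\sup_t tD_i(t)$ is finite for all $i$ and positive for some $i$. In asymptotic statements $n$ is sufficiently large. Define
\[
g_i(S)=1-x_i(S\setminus\{i\}),
\]
the fraction of her value that agent $i$ can get only by buying. This function is non-increasing, ignores whether $i\in S$, and satisfies $g_i(\emptyset)=1$. For $z\in[0,1]^n$, let $G_i(z)=\E[g_i(S)]$, where $S$ contains each $j$ independently with probability $z_j$. A \emph{network} is an undirected graph on the agents, with $g_i(S)=0$ if $S$ contains a neighbor of $i$ and $g_i(S)=1$ otherwise. Prices lie in $[0,\infty]$, and $\infty\cdot0=0$ in revenue expressions. Indifferent agents may act arbitrarily.

\paragraph{Simultaneous sales.} In an equilibrium with purchase probabilities $z$, agent $i$ buys if $v_iG_i(z)>p_i$ and declines if $v_iG_i(z)<p_i$. The revenue is $\sum_ip_iz_i$, and $\Rsim$ is its supremum over all prices and equilibria. For thresholds $\T\in(0,\infty]^n$, put
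\[
q_i=D_i(T_i),\qquad \R(\T)=\sum_iT_iq_iG_i(q).
\]
We also use \emph{random thresholds}, always independent across agents. By multilinearity,
\begin{equation}\label{eq:random}
\E[\R(\T)]=\sum_i\E[T_iD_i(T_i)]\,G_i(z),\qquad\text{where } z_i=\E[D_i(T_i)].
\end{equation}

\begin{observation}\label{obs}
$\Rsim=\sup_\T\R(\T)$.
\end{observation}
\begin{proof}
The thresholds $\T$ form an equilibrium at the prices $T_iG_i(q)$, with price $\infty$ where $T_i=\infty$. Conversely, take an equilibrium $z$ at prices $p$. If $p_iz_i>0$, then $t_i=p_i/G_i(z)$ satisfies $z_i\le D_i(t_i)$. Give such an agent threshold $t_i$ with probability $z_i/D_i(t_i)$, and use $\infty$ in all other cases. By~\eqref{eq:random} and monotonicity, $\E[\R(\T)]\ge\sum_ip_iz_i$.
\end{proof}

\paragraph{Sequential sales.} We number the agents in order of arrival. Agent $i$ sees the set $h$ of earlier buyers and a price $p_i(h)$. Let $\gamma_i(h)$ be the expectation of $g_i$ at the final set of owners if she declines. In equilibrium she buys if $v_i\gamma_i(h)>p_i(h)$ and declines if $v_i\gamma_i(h)<p_i(h)$. The supremum of the revenue over pricing schemes and equilibria is $\Rseq$.

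\paragraph{Voluntary mechanisms.} A mechanism maps reported values, possibly at random, to a set $S$ of owners and payments $\pi_i$. Agent $i$ has utility $v_ix_i(S)-\pi_i$. A Bayesian incentive compatible mechanism is \emph{voluntary} if
$\E[v_ix_i(S)-\pi_i\mid v_i]\ge\E[v_ix_i(S\setminus\{i\})\mid v_i]$ for all $i$ and $v_i$. Equivalently,
\begin{equation}\label{eq:vol}
\E[\pi_i\mid v_i]\le\E\big[v_i\,g_i(S)\,\one[i\in S]\;\big|\;v_i\big].
\end{equation}
$\OPT$ is the supremum of the revenue of such mechanisms. Every equilibrium of a simultaneous sale is voluntary, so $\OPT\ge\Rsim$. A sequential sale need not be, because later sales can react to a refusal.

\paragraph{An upper bound on the benchmark.} Let $R$ be the value of the ex-ante relaxation for one private good:
\[
R=\sup\Big\{\sum_i\E[T_iD_i(T_i)]\;:\;\T\text{ random},\ \sum_i\E[D_i(T_i)]\le1\Big\}.
\]
Note that $tD_i(t)\le R$ for all $i$ and $t$. Take feasible thresholds and replace each by $\infty$ with probability $1/2$. Then nobody buys with probability at least $1/2$, so every $G_i$ is at least $1/2$. By~\eqref{eq:random},
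\begin{equation}\label{eq:base}
\Rsim\ge R/4.
\end{equation}
Call a set $J$ \emph{$\tau$-stable} at the value profile $v$ if
\[
\min\{v_i,2R\}\cdot g_i(J)\ge\tau\qquad\text{for all }i\in J.
\]
Let $k_\tau(v)$ be the largest size of such a set, and define
\[
\mathcal L=\{2^{-j}R:\ j=0,\dots,\lceil\log_2n\rceil\},\qquad W=\max_{\tau\in\mathcal L}\ \tau\,\E[k_\tau(v)].
\]

\begin{lemma}\label{lem:bench}
$\OPT\le2R+2|\mathcal L|\,W$. On a network, the same bound holds for $\Rseq$ in every arrival order.
\end{lemma}
\begin{proof}
We use the fact that an incentive compatible, individually rational mechanism for one agent, with allocation in $[0,1]$, earns at most the supremum of the posted-price revenues~\cite{Myerson,RZ}. Apply it to the interim rule $(\E[x_i(S)\mid v_i],\E[\pi_i\mid v_i])$, with $v_i$ conditioned on $v_i\ge2R$. This gives
\[
\E\big[\pi_i\one[v_i\ge2R]\big]\le\sup_{t\ge2R}tD_i(t).
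\]
We have $\sum_iD_i(2R)\le1$, since otherwise random thresholds in $\{2R,\infty\}$ would give the relaxation value $2R$. Hence any thresholds that are all at least $2R$ are feasible for the relaxation, and the suprema above sum to at most $R$.

By~\eqref{eq:vol}, the remaining revenue is at most the expected sum of $v_ig_i(S)$ over the agents $i\in S$ with $v_i<2R$. Terms below $R/n$ contribute at most $R$. Every other term lies in $[\tau,2\tau)$ for some $\tau\in\mathcal L$. The agents whose terms lie in this interval form a $\tau$-stable set, by monotonicity, so they contribute at most $2\tau k_\tau(v)$.

In a sequential sale on a network, an agent with an earlier owner among her neighbors never pays a positive price. So the agents who pay form an independent set $S$, and each pays at most $v_i=v_ig_i(S)$. Equilibrium interim rules are incentive compatible and individually rational, and the same proof applies.
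\end{proof}

\section{Pricing goods with general externalities}\label{sec:general}

\begin{theorem}\label{thm:general}
For all externality functions, all independent value distributions and every arrival order, there is a deterministic adaptive pricing scheme that earns $\Omega(\log\log n/\log^3n)\cdot\OPT$ in every equilibrium.
\end{theorem}

By Lemma~\ref{lem:bench}, it suffices to compete with $R$ and with $W$. We first show that the seller may choose adaptive thresholds instead of prices.

\subsection{Equilibrium and offer trees}

An \emph{offer tree} is a finite binary tree. Each internal node $u$ names an agent $i_u$ and a threshold $t_u\in(0,\infty)$ that is not an atom of her distribution, and has a ``buy'' child and a ``decline'' child. Along each path the agents are distinct and appear in arrival order. In a \emph{run} of the tree, $i_u$ buys at $u$ exactly when $v_{i_u}\ge t_u$.

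Let $\gamma(u)$ be the expectation of $g_{i_u}$ at the final set of buyers when the run continues from the decline child of $u$. This set includes the buyers on the path to $u$. The \emph{value} of the tree is
\[
\sum_u\Pr[\text{the run reaches }u]\cdot t_uD_{i_u}(t_u)\,\gamma(u).
\]

\begin{lemma}\label{lem:tree}
For every offer tree there is an adaptive pricing scheme that earns at least the value of the tree in every equilibrium.
\end{lemma}
\begin{proof}
Suppose $\gamma(u)>0$ for all $u$. Post the price $t_u\gamma(u)$ at the history corresponding to $u$, and $\infty$ elsewhere. By backward induction, in every equilibrium $i_u$ uses threshold $t_u$ at $u$, and ties have probability zero. The revenue equals the value of the tree.

If some $\gamma(u)=0$, then $u$ contributes nothing. Replace the subtree at $u$ by its buy subtree with probability $D_{i_u}(t_u)$, and by its decline subtree otherwise. Averaged over this choice, runs are distributed as before, except that no sale is made at $u$. The functions $g_j$ are non-increasing, so no other node's expected contribution decreases. One of the two smaller trees therefore has at least the original value. Repeat until all $\gamma(u)$ are positive.
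\end{proof}

A vector $\T$ that avoids atoms defines a tree of value $\R(\T)$. Each $D_i$ is left-continuous, so we can avoid atoms by lowering thresholds slightly, at an arbitrarily small loss. By Observation~\ref{obs} and~\eqref{eq:base}, some tree has value at least $R/5$.

\subsection{Near optimal sequential sale}

Fix $\tau\in\mathcal L$ attaining $W$. Let $J=J(v)$ be a largest $\tau$-stable set, with ties broken in a fixed way, and let $\mu=\E|J|$. If $\mu<1$ then $W\le R$, and the tree above proves the theorem. Assume from now on that $\mu\ge1$.

Choose $b\in(\tau/2,\tau]$ so that no number $2^jb$ is an atom of any value distribution. Let $\Theta=\{b,2b,4b,\dots\}\cap(0,2R]$ and $L=|\Theta|\le\log_2n+4$. Let $\hat v_i$ be the largest element of $\Theta\cup\{0\}$ that is at most $v_i$. Every $i\in J$ has $\hat v_i\in\Theta$ and $\hat v_ig_i(J)\ge\tau/2$. Set
\[
m=\lceil2\ln n\rceil,\qquad\varepsilon=\frac{\ln\ln n}{20m^2}.
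\]

A \emph{sample} is a random vector $X$ formed as follows. Mark each agent independently with probability $\varepsilon$. Put $X_i=\hat v_i$ if $i$ is marked and lies in $J$, and $X_i=0$ otherwise. The support of $X$ is contained in $J$. So every vector $\xi$ that a sample takes with positive probability satisfies
\begin{equation}\label{eq:support}
\xi_i\ne0\quad\Longrightarrow\quad\xi_i\,g_i(\operatorname{supp}\xi)\ge\tau/2.
\end{equation}
Let $X^1,\dots,X^m$ be samples with the same $v$ and independent marks. We write $\Ent$ for entropy and $\MI$ for mutual information, in nats.

\begin{lemma}\label{lem:pin}
There is $s\in\{0,\dots,m-1\}$ such that $Z=(X^1,\dots,X^s)$ and $X=X^{s+1}$ satisfy
\[
\text{\rm(a)}\ \ \sum_i\MI(X_i;X_{>i}\mid Z,X_{<i})\le\varepsilon\mu,
\qquad
\text{\rm(b)}\ \ \sum_i\MI(\hat v_i;Z,X_{<i})\le m^2\varepsilon\mu.
\]
\end{lemma}
\begin{proof}
Let $Y$ be one more sample with the same $v$. The $nL$ numbers $a_{it}=\Pr[Y_i=t]$, for $t\in\Theta$, sum to $\varepsilon\mu$. Using $-(1-a)\ln(1-a)\le a$, then concavity, then $\mu\ge1$, we get
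\begin{equation}\label{eq:entropy}
\sum_i\Ent(Y_i)\le\sum_{i,t}a_{it}\ln\frac e{a_{it}}\le\varepsilon\mu\ln\frac{enL}{\varepsilon\mu}\le m\varepsilon\mu.
\end{equation}
Given $v$, all coordinates of all samples are independent. Hence replacing $X^{s+1}_i$ by $Y_i$ does not change the joint law of $X^1,\dots,X^{s+1}$. Therefore
\[
\MI(X^{s+1}_i;X^{s+1}_{>i}\mid X^{\le s},X^{s+1}_{<i})
=\MI(Y_i;X^{s+1}_{>i}\mid X^{\le s},X^{s+1}_{<i})
\le\MI(Y_i;X^{s+1}\mid X^{\le s}).
\]
By the chain rule, the right side sums over $s=0,\dots,m-1$ to at most $\Ent(Y_i)$. Summing over $i$ and applying~\eqref{eq:entropy}, we find that some $s$ satisfies (a).

Since the $\hat v_i$ are independent, every $s$ satisfies
\[
\sum_i\MI(\hat v_i;Z,X_{<i})\le\sum_i\MI(\hat v_i;Z,X)\le\MI(\hat v;Z,X)\le\Ent(Z,X)\le m\sum_i\Ent(Y_i).
\]
Together with~\eqref{eq:entropy}, this gives (b).
\end{proof}

Write $Z_i=(Z,X_{<i})$, and for $t\in\Theta$ let $y_{it}=\Pr[X_i=t\mid Z_i]$. The mark of agent $i$ in $X$ is independent of $(v,Z_i)$. Thus
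\begin{equation}\label{eq:y}
y_{it}\le\varepsilon\Pr[\hat v_i=t\mid Z_i],\qquad\sum_ty_{it}\le\varepsilon,\qquad\E\sum_{i,t}y_{it}=\varepsilon\mu.
\end{equation}
The seller would like to sell to $i$ at threshold $t$ with probability $y_{it}$. This is impossible if $y_{it}$ is too large for the agent's true distribution. Call the pair $(i,t)$ \emph{heavy} at $Z_i$ if $y_{it}>\Pr[\hat v_i=t]/(2L)$, and \emph{light} otherwise. We ignore pairs with $y_{it}=0$.

\begin{lemma}\label{lem:heavy}
$\E\sum_{(i,t)\text{ heavy}}y_{it}\le\varepsilon\mu/10$.
\end{lemma}
\begin{proof}
Let $\nu$ be the law of $\hat v_i$, and $\rho$ its law given $Z_i$. By~\eqref{eq:y}, a heavy pair has $\rho_t/\nu_t\ge1/(2L\varepsilon)\ge e\sqrt{\ln n}$. In the sum
\[
\mathrm{KL}(\rho\,\|\,\nu)=\sum_{t\in\Theta\cup\{0\}}\Big(\rho_t\ln\frac{\rho_t}{\nu_t}-\rho_t+\nu_t\Big)
\]
all terms are non-negative. A heavy term is at least $\frac12\rho_t\ln\ln n\ge y_{it}\ln\ln n/(2\varepsilon)$. The expectation of this divergence is $\MI(\hat v_i;Z_i)$. By Lemma~\ref{lem:pin}(b), the expected heavy mass is at most $(2\varepsilon/\ln\ln n)\cdot m^2\varepsilon\mu=\varepsilon\mu/10$.
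\end{proof}

\begin{lemma}\label{lem:simulate}
Some offer tree has value at least $\varepsilon W/8$.
\end{lemma}
\begin{proof}
The seller draws $Z$ from its marginal law, independently of the actual agents. She then writes a record $X_1,X_2,\dots$ as the agents arrive. At agent $i$ she computes the numbers $y_{it}$ from $Z$ and the record so far, and takes one of the following mutually exclusive actions.
\begin{itemize}
\item For each light pair $(i,t)$, with probability $y_{it}/D_i(t)$, she makes an offer with threshold $t$. She records $t$ if the agent buys and $0$ otherwise.
\item For each heavy pair $(i,t)$, with probability $y_{it}$, she makes no offer and records $t$.
\item With the remaining probability, she makes no offer and records $0$.
\end{itemize}
Since $D_i(t)\ge\Pr[\hat v_i=t]$, the first two kinds of action have total probability at most $1/2+\varepsilon\le1$. Each $t$ is recorded with probability exactly $y_{it}$. So $(Z,X)$ has the law in Lemma~\ref{lem:pin}, and all buyers lie in $\operatorname{supp}X$. Fixing $Z$ and the seller's coins gives an offer tree. We bound its expected value.

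Fix $Z_i$ and a pair $(i,t)$. Let $P$ be the law of $X_{>i}$ given $Z_i$. Let $P_t$ and $P_0$ be its laws given, in addition, $X_i=t$ and $X_i=0$. Let $A$ be the support of $P_t$, and put $\Delta_{it}=\mathrm{KL}(P_t\|P)$. By Jensen's inequality, $P(A)=\E_{P_t}[P/P_t]\ge e^{-\Delta_{it}}$. Since $\Pr[X_i\ne0\mid Z_i]\le\varepsilon$,
\[
P_0(A)\ge e^{-\Delta_{it}}-\varepsilon.
\]
If agent $i$ declines an offer with threshold $t$, the rest of the record has law $P_0$. When it falls in $A$, the vector $(X_{<i},t,X_{>i})$ is a possible sample. By~\eqref{eq:support}, the final set $S$ of buyers then satisfies $t\,g_i(S)\ge\tau/2$. The expected value of the tree is therefore at least
\begin{equation}\label{eq:value}
\frac\tau2\;\E\sum_{(i,t)\text{ light}}y_{it}\big(e^{-\Delta_{it}}-\varepsilon\big).
\end{equation}
We have $\E\sum_{t\in\Theta}y_{it}\Delta_{it}\le\MI(X_i;X_{>i}\mid Z_i)$, because the left side omits only the non-negative term for $X_i=0$. By Lemma~\ref{lem:pin}(a) and~\eqref{eq:y}, the average of $\Delta_{it}$ under the weights $y_{it}$ is at most $1$. Jensen's inequality gives $\E\sum_{i,t}y_{it}e^{-\Delta_{it}}\ge\varepsilon\mu/e$. By Lemma~\ref{lem:heavy}, the expression~\eqref{eq:value} is at least
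\[
\frac\tau2\,\varepsilon\mu\Big(\frac1e-\frac1{10}-\varepsilon\Big)\ge\frac{\varepsilon W}8.\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:general}]
Some tree has value at least $\max\{R/5,\varepsilon W/8\}$. By Lemma~\ref{lem:bench}, this is $\Omega(\varepsilon/\log n)\cdot\OPT$. Apply Lemma~\ref{lem:tree}.
\end{proof}

\section{Pricing goods with submodular externalities}\label{sec:submod}

In this section every $x_i$ is submodular. Equivalently, $g_i(S)-g_i(S\cup\{j\})$ is non-increasing in $S$. It follows that each partial derivative $\partial_jG_i$ is non-positive and is non-decreasing in every coordinate.

For statements about running time we make two assumptions. The distributions have finite, explicitly given supports, and each $G_i$ can be evaluated in polynomial time. The second assumption holds for all the examples in the introduction. Under it, random thresholds can be derandomized by conditional expectations, using~\eqref{eq:random}.

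\subsection{Prices that are good in every equilibrium}

\begin{theorem}\label{thm:robust}
For every threshold vector $\T$ there is a price vector $p$, computable from $\T$ in polynomial time, with the following properties.
\begin{enumerate}
\item[(i)] Every equilibrium of the simultaneous sale at $p$ earns at least $\R(\T)/4$.
\item[(ii)] For every arrival order, every equilibrium of the sequential sale at the non-adaptive prices $p$ earns at least $\R(\T)/6$.
\end{enumerate}
\end{theorem}

The danger is that agents with low prices buy more often than intended and drive away agents with high prices. We first discard agents until each remaining price covers the damage that a purchase does. We then halve the prices.

\begin{proof}
As long as some finite threshold can be replaced by $\infty$ without decreasing $\R(\T)$, replace it. Let $A$ be the set of agents whose thresholds remain finite. For the resulting $\T$, put
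\[
q_i=D_i(T_i),\qquad p_i^*=T_iG_i(q)\ \ (i\in A),\qquad\Phi=\R(\T)=\sum_{i\in A}p^*_iq_i.
\]
The function $z\mapsto\sum_{j\in A}T_jz_jG_j(z)$ is multilinear, and at $z=q$ it strictly decreases if we zero any coordinate in $A$. Its partial derivatives in these coordinates are therefore positive:
\[
p_i^*>-\sum_{j\in A}T_jq_j\,\partial_iG_j(q)\qquad(i\in A).
\]
Let $z\in[0,1]^n$ be supported on $A$, and let $q\vee z$ be the coordinatewise maximum. By monotonicity and submodularity,
\[
\big(G_j(q)-G_j(z)\big)^+\le G_j(q)-G_j(q\vee z)\le-\sum_{i\in A}(z_i-q_i)^+\,\partial_iG_j(q).
\]
Combining the last two displays gives
\begin{equation}\label{eq:cover}
\sum_{j\in A}T_jq_j\big(G_j(q)-G_j(z)\big)^+\le\sum_{i\in A}p_i^*(z_i-q_i)^+.
\end{equation}
Post $p_i=p_i^*/2$ for $i\in A$, and $\infty$ for everyone else.

(i) Let $z$ be an equilibrium, and let $B=\{j\in A:z_j<q_j\}$. Every $j\in B$ has $G_j(z)\le G_j(q)/2$, since otherwise all her values $v_j\ge T_j$ would strictly prefer to buy. By~\eqref{eq:cover},
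\[
\tfrac12\sum_{j\in B}p^*_jq_j\le\sum_{i\in A\setminus B}p_i^*(z_i-q_i).
\]
Hence $\sum_{i\in A}p_i^*z_i\ge\sum_{i\in A\setminus B}p_i^*q_i+\frac12\sum_{j\in B}p_j^*q_j\ge\Phi/2$, and the revenue is at least $\Phi/4$.

(ii) Let $S$ be the final set of buyers, and put $Q=\sum_{i\in A}p_i^*\Pr[i\in S]$. For $j\in A$, let $B_j$ be the event that $j$ declines at a history $h$ with $\gamma_j(h)\le G_j(q)/2$. Conditioning on such a history and on her refusal shows that
\[
\E\big[(G_j(q)-g_j(S))^+\big]\ge\Pr[B_j]\,G_j(q)/2.
\]
Apply~\eqref{eq:cover} to the indicator vector of $S$ and take expectations. This gives $Q\ge\frac12\sum_{j\in A}p_j^*q_j\Pr[B_j]$.

At a history with $\gamma_j(h)>G_j(q)/2$, agent $j$ buys with probability at least $q_j$. At any other history, either she buys or $B_j$ occurs. Thus $q_j\le\Pr[j\in S]+q_j\Pr[B_j]$, and so $Q\ge(\Phi-Q)/2$. The revenue is $Q/2\ge\Phi/6$.
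\end{proof}

By Observation~\ref{obs}, $\R(\T)$ can be taken arbitrarily close to $\Rsim$.

\subsection{Near optimal non-adaptive prices}\label{sec:containers}

The \emph{complete-information problem} takes values $w\in\mathbb R_{\ge0}^n$ and a price $\tau>0$. It asks for a largest set $J$ with $w_ig_i(J)\ge\tau$ for all $i\in J$. On a network, this is maximum independent set in an induced subgraph.

\begin{theorem}\label{thm:submod}
For submodular externalities there is a price vector that earns
\[
\Omega(\log\log n/\log^3n)\cdot\OPT
\]
in every equilibrium of the simultaneous sale, and of the sequential sale in every order. Given an $\alpha$-approximation algorithm for the complete-information problem, a randomized polynomial-time reduction finds prices with $1/\alpha$ times this guarantee, with probability at least $1-e^{-n}$.
\end{theorem}

By Theorem~\ref{thm:robust}, it suffices to find thresholds with large $\R(\T)$. We give a procedure that examines a stable set, and either finds such thresholds or finds a small subset that nearly determines the stable set. There are too few small subsets for the second outcome to be typical.

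Fix $\tau\in\mathcal L$. For a set $C$ and an agent $i$, let $t_i$ maximize $tD_i(t)$ subject to $t\,g_i(C)\ge\tau$ and $t\le2R$. The maximum exists by upper semicontinuity, and we take $t_i=\infty$ if there is no feasible $t$. Put $q_i=D_i(t_i)$ and $\psi_i(C)=t_iq_ig_i(C)$. Then
\begin{gather}
\psi_i(C)\le R,\qquad q_i\le\Pr\big[\min\{v_i,2R\}\,g_i(C)\ge\tau\big]\le\psi_i(C)/\tau,\label{eq:psi1}\\
\psi_i(C')\le t_iq_i\,g_i(C')\quad\text{for all }C'\supseteq C.\label{eq:psi2}
\end{gather}
The last inequality in~\eqref{eq:psi1} follows by trying $t=\tau/g_i(C)$. Inequality~\eqref{eq:psi2} holds because the feasible range of $t$ shrinks as $C$ grows.

\medskip\noindent\fbox{\begin{minipage}{0.96\textwidth}
\textbf{Input:} a set $J$. Start with $C=\emptyset$ and $U=[n]$. While $U\ne\emptyset$:
\begin{enumerate}
\item Compute $t_i$ and $q_i$ for the current $C$, and let $\Psi=\sum_{i\in U}\psi_i(C)$.
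\item For $j\in U$, let $d_j=\sum_{i\in U}t_iq_i\big(g_i(C)-g_i(C\cup\{j\})\big)$. Let $j^*$ maximize $d_j$, and let $\theta=\min\{1,\tau/(2d_{j^*})\}$.
\item Output a \emph{candidate} with \emph{score} $\theta\Psi/2$. It gives each $i\in U$ threshold $t_i$ with probability $\theta$, and all other thresholds are $\infty$.
\item Remove $j^*$ from $U$. If $j^*\in J$, add it to $C$.
\end{enumerate}
All ties are broken by a fixed rule that does not depend on $J$.
\end{minipage}}

\begin{lemma}\label{lem:score}
For every candidate, $\E[\R(\T)]$ is at least its score.
\end{lemma}
\begin{proof}
By monotonicity and submodularity,
\[
g_i(S)\ge g_i(C\cup S)\ge g_i(C)-\sum_{j\in S}\big(g_i(C)-g_i(C\cup\{j\})\big).
\]
So~\eqref{eq:random} and~\eqref{eq:psi1} give
\[
\E[\R(\T)]\ge\theta\Psi-\theta^2\sum_{j\in U}q_jd_j\ge\theta\Psi\,(1-\theta d_{j^*}/\tau)\ge\theta\Psi/2.\qedhere
\]
\end{proof}

\begin{lemma}\label{lem:container}
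Let $\Lambda=\ln^2n/\ln\ln n$ and $B\ge R$. Draw $v$, and run the procedure on any set $J$ that is $\tau$-stable at $v$. Let $\mathcal E$ be the event that all scores are at most $B$. Then $\tau\,\E\big[|J|\,\one_{\mathcal E}\big]\le5\Lambda B$.
\end{lemma}
\begin{proof}
Let $\beta=B/\tau\ge1$. Suppose $\mathcal E$ holds, and stop at the first state $(C,U)$ with $\Psi\le2B$. Such a state exists, since $\Psi=0$ when $U=\emptyset$. In each earlier state, the bound on the score forces $\theta<1$, and hence $d_{j^*}\ge\Psi/(4\beta)$.

By~\eqref{eq:psi2}, $\Psi$ never increases, and adding $j^*$ to $C$ reduces it by at least $d_{j^*}$. Initially $\Psi\le nB$. Therefore, when we stop,
\[
|C|\le4\beta\ln(n/2)+1\le4\beta\ln n.
\]
There are at most $\exp(6\beta\ln^2n)$ sets of this size. Moreover, the stopping set $C$ determines $U$, because the procedure run on input $C$ passes through the same states until it stops.

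For each possible stopping state, let $N_C$ count the agents $i\in U$ with $\min\{v_i,2R\}\,g_i(C)\ge\tau$. Since $C\subseteq J\subseteq C\cup U$, stability gives $|J|\le|C|+N_C$. For fixed $C$, the variable $N_C$ is a sum of independent indicators, with mean at most $2\beta$ by~\eqref{eq:psi1}. Taking $\lambda=2\ln\ln n$, we get
\[
\E\max_CN_C\le\frac1\lambda\ln\sum_C\E\,e^{\lambda N_C}\le\frac{6\beta\ln^2n+2\beta e^\lambda}\lambda=4\beta\Lambda.
\]
Thus $\E[|J|\one_{\mathcal E}]\le4\beta\ln n+4\beta\Lambda\le5\beta\Lambda$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:submod}]
Let $\tau$ attain $W$. For existence, let $J$ be a largest $\tau$-stable set and take $B=4\Rsim\ge R$. By Lemma~\ref{lem:score}, the event $\mathcal E$ always holds, so $W\le20\Lambda\Rsim$. Lemma~\ref{lem:bench} now gives $\OPT=O(\Lambda\log n)\cdot\Rsim$, and we apply Theorem~\ref{thm:robust}.

The algorithm first computes $R$ by linear programming. As in~\eqref{eq:base}, this yields random thresholds with expected revenue at least $R/4$, which we treat as a candidate with score $R/4$. For each level in $\mathcal L$, it draws $n^2$ value profiles. For each profile it applies the given algorithm to the values $\min\{v_i,2R\}$, and runs the procedure on the resulting set. Finally, it derandomizes the candidate with the highest score and applies Theorem~\ref{thm:robust}.

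Let $B=W/(10\alpha\Lambda)$. By Lemma~\ref{lem:bench}, it suffices to find a score of at least $\max\{R,B\}/4$. This is immediate if $B\le R$. Otherwise, consider one trial at the level $\tau$ attaining $W$. We have $\tau\E|J|\ge W/\alpha=10\Lambda B$. By Lemma~\ref{lem:container},
\[
\tau n\Pr[\neg\mathcal E]\ge\tau\,\E\big[|J|\,\one_{\neg\mathcal E}\big]\ge5\Lambda B\ge\tau.
\]
So each trial finds a score above $B$ with probability at least $1/n$, and all $n^2$ trials fail with probability at most $e^{-n}$.
\end{proof}

\subsection{Polynomial-time prices on networks}

\begin{corollary}
On a network, the following guarantees hold in every equilibrium, with non-adaptive prices computed in (randomized) polynomial time.
\begin{enumerate}
\item[(i)] Suppose maximum independent set can be $\alpha$-approximated on induced subgraphs. Then both kinds of sale achieve an $O(\alpha\log^3n/\log\log n)$-approximation to $\max\{\OPT,\Rseq\}$. For perfect graphs one may take $\alpha=1$~\cite{GLS}.
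\item[(ii)] Suppose no neighborhood contains an independent set of size greater than $\rho\ge1$. Then the simultaneous sale achieves a $16\rho$-approximation to $\max\{\Rsim,\Rseq\}$, and the sequential sale a $24\rho$-approximation. This covers line graphs ($\rho=2$) and unit disk graphs ($\rho=5$).
\end{enumerate}
\end{corollary}
\begin{proof}
Part (i) follows from the proof of Theorem~\ref{thm:submod} and the second statement of Lemma~\ref{lem:bench}.

For (ii), use linear programming to maximize $\sum_i\E[T_iD_i(T_i)]$ over random thresholds, subject to $\sum_{j\sim i}\E[D_j(T_j)]\le\rho$ for all $i$. In a sequential sale, an agent offered a price $p>0$ accepts with some probability $y\le D_i(p)$. Imitate this by using threshold $p$ with probability $y/D_i(p)$, and average over histories. The result has the same revenue, and is feasible because the agents who pay form an independent set. So the optimum of the program is at least $\Rseq$, which is at least $\Rsim$ by Lemma~\ref{lem:tree} and the paragraph after it.

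Now keep each threshold of an optimal solution with probability $1/(2\rho)$. Every $G_i$ is then at least $1/2$, so $\E[\R(\T)]$ is at least a $1/(4\rho)$ fraction of the optimum. Derandomize and apply Theorem~\ref{thm:robust}.
\end{proof}

\section{Lower bounds for network-based externalities}\label{sec:lower}

\begin{theorem}\label{thm:lower}
For all large $n$ there are a network, value distributions supported on at most two points, and an arrival order such that
\[
\frac{\OPT}{\Rsim}=\Omega\Big(\frac{\log^3n}{(\log\log n)^2}\Big)
\qquad\text{and}\qquad
\frac{\OPT}{\Rseq}=\Omega\Big(\frac{\log^3n}{(\log\log n)^3}\Big).
\]
This holds even if $\OPT$ is restricted to deterministic dominant-strategy mechanisms that are voluntary at every value profile.
\end{theorem}

We build a graph in which a sparse random set of vertices contains a heavy independent set, although every large set chosen in advance spans many edges. For a large integer $d$, put
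\[
q=2^{-d},\qquad\kappa=d^2,\qquad K=\Big\lfloor\frac d{4\log_2d}\Big\rfloor,\qquad k=\Big\lfloor\frac{d^2}{40\log_2d}\Big\rfloor.
\]
Let $\Gamma$ be the graph on $\mathbb F_2^d\times\mathbb F_2^d$ in which $a=(u,w)$ and $a'=(u',w')$ are adjacent when $\omega(a,a')=u\cdot w'+u'\cdot w$ equals $1$. Each vertex is \emph{active} independently with probability $q$.

\begin{lemma}\label{lem:gadget}
\begin{enumerate}
\item[(i)] With probability at least $1/3$, $\Gamma$ has an independent set of $k$ active vertices.
\item[(ii)] If weights $y_a\in[0,q]$ sum to $Y$, then $\sum_{\{a,a'\}\in E(\Gamma)}y_ay_{a'}\ge(Y^2-Y)/4$.
\end{enumerate}
\end{lemma}
\begin{proof}
Part (i) is proved in Appendix~\ref{app:moment}. For (ii), the matrix $H_{aa'}=(-1)^{\omega(a,a')}$ has orthogonal rows of norm $2^d$. So $y^{\top}Hy\le2^d\|y\|_2^2\le Y$. The sum over edges equals $(Y^2-y^{\top}Hy)/4$.
\end{proof}

\paragraph{The instance.} For $\ell=1,\dots,K$, \emph{level} $\ell$ consists of $\kappa^\ell$ disjoint copies of $\Gamma$. Their vertices are the \emph{main} agents. A main agent $i$ at level $\ell$ has value $t_i=\kappa^{-\ell}$ if she is active, and $0$ otherwise. For $\ell'<\ell$, we join each agent at level $\ell'$ to each agent at level $\ell$ independently with probability $\kappa^{-\ell}$.

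Each main agent also has a \emph{companion}, who has value $0$ and is adjacent only to her. The levels arrive in the order $1,\dots,K$, and the companions arrive last. Since $\kappa^K\le2^{d/2}$, we have $d=\Theta(\log n)$. Other values of $n$ are reached by adding isolated agents of value $0$.

Let $w^*$ be the expected maximum total value of an independent set. For a vector $y$ indexed by the main agents, let $\lambda_i(y)=\sum_{j>i,\,j\sim i}y_j$.

\begin{lemma}\label{lem:network}
The edges between levels can be fixed so that $w^*\ge kK/7$ and, for every $y$ with entries in $[0,q]$ and every $a\ge0$,
\begin{equation}\label{eq:dense}
\sum_{i:\ \lambda_i(y)\le a}t_iy_i\le4a+2.
\end{equation}
\end{lemma}
\begin{proof}
In each copy of $\Gamma$, select an independent set of $k$ active vertices if there is one. Then discard each selected vertex that has a selected neighbor at an earlier level. A vertex at level $\ell$ is discarded with probability at most $2k\kappa^{\ell-1}\kappa^{-\ell}\le1/2$. By Lemma~\ref{lem:gadget}(i), the mean of $w^*$ over the random edges is at least $kK/6$.

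Let $X'$ and $X$ be subsets of levels $\ell'<\ell$. The number $e(X',X)$ of edges between them satisfies $\E\exp(-e(X',X))\le\exp(-\frac12\kappa^{-\ell}|X'||X|)$. By Markov's inequality, the bound
\begin{equation}\label{eq:edges}
e(X',X)\ge\tfrac12\kappa^{-\ell}|X'||X|-3(|X'|+|X|)\ln n
\end{equation}
fails with probability at most $n^{-3(|X'|+|X|)}$. It is trivial if either set is empty. So it holds for all pairs with probability at least $1-n^{-3}$. Since always $w^*\le n$, we can fix edges for which~\eqref{eq:edges} holds throughout and $w^*\ge kK/7$.

Given $y$, let $s_\ell$ be the sum of $t_iy_i$ over level $\ell$, and let $s=\sum_\ell s_\ell$. We bound $\sum_it_iy_i\lambda_i(y)$ from below. By Lemma~\ref{lem:gadget}(ii) and the Cauchy--Schwarz inequality, the edges inside level $\ell$ contribute at least $(s_\ell^2-s_\ell)/4$.

Next, apply~\eqref{eq:edges} to random sets that contain each $i$ independently with probability $y_i/q$. Take expectations and multiply by $q^2\kappa^{-\ell'}$. This shows that the edges between levels $\ell'<\ell$ contribute at least
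\[
\tfrac12s_{\ell'}s_\ell-3q\kappa^K(s_{\ell'}+s_\ell)\ln n.
\]
Since $3qK\kappa^K\ln n\le1/4$ for large $d$, summing gives
\[
\sum_it_iy_i\lambda_i(y)\ge s^2/4-s/2.
\]
To prove~\eqref{eq:dense}, zero all coordinates with $\lambda_i(y)>a$. No $\lambda_i$ increases, so the new vector satisfies $as\ge s^2/4-s/2$. Hence $s\le4a+2$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:lower}]
\emph{A voluntary mechanism.} Let $A$ be the set of main agents who report being active, and let $J(A)$ be an independent subset of $A$ of maximum value. One parity of $|A|$ accounts for at least half of $w^*$; call it the good parity. If $|A|$ has the good parity, sell to each $i\in J(A)$ at price $t_i$, and give free copies to the companions of $A\setminus J(A)$. Otherwise, give free copies to the companions of $A$ and sell nothing.

An active agent who does not pay gets her full value for free. An active agent who pays has utility $0$. By reporting $0$ she would flip the parity and still have utility $0$. An agent of value $0$ cannot gain by lying. So truthful reporting is a dominant strategy. No paying agent has an owner among her neighbors, so the mechanism is voluntary at every profile. Thus $\OPT\ge w^*/2$.

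\emph{Simultaneous sales.} For any $\T$, the numbers $y_i=D_i(T_i)$ of the main agents satisfy $y_i\le q$ and $T_iy_i\le t_iy_i$. Companions contribute nothing. By~\eqref{eq:dense},
\[
\R(\T)\le\sum_it_iy_ie^{-\lambda_i(y)}\le\int_0^\infty(4a+2)e^{-a}\,da=6.
\]

\emph{Sequential sales.} Fix a pricing scheme and an equilibrium. Say that an agent \emph{pays} if she buys at a positive price. Let $y_i\le q$ be the probability that main agent $i$ pays, given the history $h$ at her arrival. The agents who pay are active and form an independent set, so $\E\sum_it_iy_i\le w^*$.

Let $E_i$ be the event that no later neighbor of $i$ pays. If $y_i>0$, then $i$ declines with probability $1-y_i\ge1/2$. Her price is then at most $t_i\gamma_i(h)\le2t_i\Pr[E_i\mid h]$. So the revenue is at most $2\,\E\sum_it_iy_i\one_{E_i}$.

Because $e^y(1-y)\le1$, the running product of $e^{y_j}\one[j\text{ does not pay}]$ over the later main neighbors $j$ of $i$ is a supermartingale. Hence $\Pr[E_i\text{ and }\lambda_i(y)>a\mid h]\le e^{-a}$. Split the sum according to whether $\lambda_i(y)\le a$, and apply~\eqref{eq:dense} to each realization of $y$. With $a=\ln w^*$, we get
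\[
\Rseq\le2(4a+2)+2e^{-a}w^*=8\ln w^*+6.
\]
The two ratios are therefore at least $w^*/12$ and $w^*/(16\ln w^*+12)$. The theorem follows because $w^*\ge kK/7=\Omega(d^3/\log^2d)$.
\end{proof}

\appendix

\section{Missing proof of Section~\ref{sec:lower}}\label{app:moment}

\begin{proof}[Proof of Lemma~\ref{lem:gadget}(i)]
For each symmetric $d\times d$ matrix $M$ over $\mathbb F_2$, the set $L_M=\{(u,Mu):u\in\mathbb F_2^d\}$ is independent in $\Gamma$ and has $1/q$ vertices. Let $N$ count the pairs $(M,P)$ in which $P\subseteq L_M$ consists of $k$ active vertices. Since $\Pr[N>0]\ge(\E N)^2/\E[N^2]$, it suffices to show that
\[
\frac{\E[N^2]}{(\E N)^2}=\E\big[q^{-|P\cap P'|}\big]\le3.
\]
Here $M,M'$ are independent uniform symmetric matrices, and $P\subseteq L_M$ and $P'\subseteq L_{M'}$ are independent uniform $k$-subsets.

Let $j=\dim\ker(M-M')$, so that $|L_M\cap L_{M'}|=2^j$. A fixed set $Q\subseteq L_M$ lies in $P$ with probability at most $(kq)^{|Q|}$, and likewise for $P'$. Bounding $q^{-|P\cap P'|}$ by $\sum_{Q\subseteq P\cap P'}q^{-|Q|}$ gives
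\[
\E\big[q^{-|P\cap P'|}\mid M,M'\big]\le\sum_{r=0}^k\binom{2^j}r(kq)^{2r}q^{-r}\le\sum_{r=0}^k\frac{(k^22^{j-d})^r}{r!}.
\]
For $j\le d/2$ this is at most $\exp(k^22^{-d/2})\le2$. For every $j$ it is at most $e\,k^{2k}\le e\,2^{d^2/10}$.

The matrix $M-M'$ is a uniform symmetric matrix, and its law is invariant under congruence. So it vanishes on a given $r$-dimensional subspace with probability $2^{-rd+r(r-1)/2}$. There are at most $4\cdot2^{r(d-r)}$ such subspaces. Taking $r=\lceil d/2\rceil$ yields $\Pr[j>d/2]\le4\cdot2^{-r(r+1)/2}\le4\cdot2^{-d^2/8}$. Altogether, for large $d$,
\[
\E\big[q^{-|P\cap P'|}\big]\le2+4e\,2^{d^2/10-d^2/8}\le3.\qedhere
\]
\end{proof}

\section{A polynomial gap for XOS externalities}\label{app:xos}

A set function is \emph{XOS} if it is a maximum of non-negative additive functions. Every monotone submodular function that vanishes at $\emptyset$ is XOS.

\begin{theorem}\label{thm:xos}
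There are instances with XOS externalities and i.i.d.\ values in which every price vector has a simultaneous equilibrium with revenue $O(n^{-1/4}\log n)\cdot\Rsim$.
\end{theorem}
\begin{proof}
For large $N$, take $N^3$ groups of $N$ agents, and let $c=\lceil4\log_2N\rceil+1$. Each value is $N$ with probability $1/N$, and $2$ otherwise. Define
\[
g_i(S)=\begin{cases}
1&\text{if $S$ lies inside the group of $i$,}\\
0&\text{if $S$ contains at least $c$ members of one other group,}\\
1/N&\text{otherwise.}
\end{cases}
\]
Then $x_i$ is XOS. It is the maximum of $\one[i\in S]$, of $(1-1/N)\one[j\in S]$ for each $j$ outside the group of $i$, and of $|S\cap Q|/c$ for each $c$-subset $Q$ of another group.

Set all thresholds to $N$. Some group has at least $c$ buyers with probability at most $N^3/c!\le1/2$. So each agent contributes at least $1/(2N)$, and $\Rsim\ge N^3/2$.

Now fix any prices. Since $tD_i(t)\le2$ for all $t$, agent $i$ pays at most $2G_i(z)$ in expectation in an equilibrium $z$. Call an agent \emph{cheap} if her price is at most $2$.

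\emph{Case 1: some group has at least $c$ cheap agents.} Let each member of this group buy when her value is at least her price, and let nobody else buy. This is an equilibrium, and its revenue is at most $2N$.

\emph{Case 2: every group has fewer than $c$ cheap agents.} Take any equilibrium $z$; one exists because the game is finite. An agent with $G_i(z)\le2/N$ buys only if she is cheap. Such agents pay at most $cN^3\cdot4/N$ in total.

For any other agent, let $\beta_i$ be the probability that nobody outside her group buys. From $2/N<G_i(z)\le\beta_i+1/N$ we get $G_i(z)\le2\beta_i$. She therefore pays at most $z_i\cdot NG_i(z)\le2Nz_i\beta_i$ in expectation. Finally,
\[
\sum_iz_i\beta_i=\E\big[|S|\cdot\one[S\text{ lies inside one group}]\big]\le N.
\]
The revenue is at most $(4c+2)N^2$. Since $n=N^4$, the theorem follows.
\end{proof}

\end{document}
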